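\documentclass[twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\begin{document}

\title{Rotating black holes of EGB gravity coupled to bumblebee field from the field equations: shadow, EHT bounds and parameter estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four-dimensional Einstein--Gauss--Bonnet (EGB) gravity coupled to a bumblebee field combines a curvature coupling $\alpha$ with a Lorentz violation parameter $l$. Its rotating black holes have been compared with \textit{Event Horizon Telescope} (EHT) images through a Newman--Janis metric, the Kerr EGB-bumblebee (KEGBB) metric. We derive the rotating black hole from the field equations of the scalar--tensor form of the theory, exactly in $\alpha$ and $l$. The solution is complete at first order in the spin $a$, where the KEGBB metric fails for every $l\neq0$. We also solve the monopole sector at second order. With a stationary scalar and $0<\alpha<M^2$, this sector has a unique regular solution for $l\geq0$ and none for $-3/4<l<0$. It fixes the inclination-averaged shadow area through order $a^2$, which differs from the Newman--Janis value even at $l=0$. The EHT bounds on the shadow size then become one explicit inequality for all $l\geq0$, and the upper limits on $\alpha$ inferred from the KEGBB metric do not survive. Finally, we prove that the shadow radius and two photon ring observables determine $\alpha$, $l$ and $a$ together, at leading order in the spin, for all $l\geq0$ and $0\leq\alpha\leq2M^2/3$.
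\end{abstract}
\maketitle

\section{Introduction}
The simplest higher-curvature extension of general relativity (GR) with second-order field equations is Einstein--Gauss--Bonnet (EGB) gravity \cite{Lovelock,BD}. Its quadratic term is dynamical only in more than four dimensions. Glavan and Lin \cite{GL} obtained four-dimensional black holes from it by rescaling the coupling and letting $D\to4$. This limit does not define field equations for a general metric \cite{GST}, so it cannot be applied directly to rotation. It does have a covariant completion, a scalar--tensor theory with the same static metric \cite{LP,Kob,FCCM,HKMP}.

The bumblebee field is a vector whose vacuum value breaks Lorentz symmetry \cite{Kost}. Its static black hole in Einstein gravity was found by Casana \textit{et al.} \cite{Casana}, and Ding, Chen and Fu \cite{DCF} added the Gauss--Bonnet (GB) term. Afrin, Ghosh and Wang \cite{AGW} applied the modified Newman--Janis algorithm to this solution. With the resulting KEGBB metric and the EHT results for M87* and Sgr A* \cite{M87,SgrA}, they bounded $\alpha$ and $a$ for two values of $l$, and estimated $\alpha$ and $a$ at a prescribed $l$. They noted that the metric need not obey the field equations.

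Actual rotating solutions are known when one coupling vanishes. For $l=0$, the scalar--tensor theory has been solved at first order in the spin \cite{CLSS,GM}, and the Newman--Janis metric \cite{KG,WL} is known not to be an exact solution \cite{GM}. Exact rotating solutions exist in related Proca theories \cite{Fer}. For $\alpha=0$ there is a slowly rotating solution \cite{DC}, and a disformal map generates exact solutions from Kerr \cite{PS,Ovch}. The separable members of that family are singular on the axis \cite{GF}; their shadows were studied in Ref.~\cite{LL}. We know of no solution with $\alpha$, $l$ and $a$ all nonzero, and of no solution of the scalar--tensor equations at order $a^2$ even for $l=0$.

Here we solve the field equations in Hartle's slow rotation expansion \cite{Hartle}, without expanding in $\alpha$ or $l$. We obtain the first-order solution and the second-order monopole, and show that they suffice for the mean shadow size, the observable that the EHT constrains. We then revise the EHT bounds and extend the parameter estimation from two parameters to three. We do not solve the second-order quadrupole sector for $\alpha\neq0$, and we say where its existence is assumed.

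\section{General Model}
With $G=c=1$, the action is
\begin{align}\label{action}
\mathcal I=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[&R+\alpha\mathcal L_{GB}+\xi B^\mu B^\nu R_{\mu\nu}\nonumber\\
&-4\pi B_{\mu\nu}B^{\mu\nu}-\lambda(B^\mu B_\mu-b^2)\Big],
\end{align}
where $B_{\mu\nu}=2\partial_{[\mu}B_{\nu]}$ and $\lambda$ is a Lagrange multiplier. The regularized GB term is \cite{LP,HKMP}
\begin{equation}
\mathcal L_{GB}=\Phi\mathcal G+4G^{\mu\nu}\partial_\mu\Phi\partial_\nu\Phi-4(\partial\Phi)^2\Box\Phi+2(\partial\Phi)^4,
\end{equation}
with $\mathcal G$ the GB invariant. We write
\begin{equation}
l=\xi b^2,\qquad L=1+l .
\end{equation}
Our $\alpha$ is $16\pi$ times the coupling in the metric function of Ref.~\cite{AGW}. The GB term adds $\alpha H^\mu{}_\nu$ to the Einstein tensor. In terms of generalized Kronecker deltas, the tensor of Ref.~\cite{HKMP} reads
\begin{align}\label{H}
H^\mu{}_\nu&=\delta^{\mu abc}_{\nu efg}R^{ef}{}_{ab}A^g{}_c+2\delta^{\mu ac}_{\nu eg}A^e{}_aA^g{}_c,\\
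A_{\mu\nu}&=\nabla_\mu\nabla_\nu\Phi+\partial_\mu\Phi\partial_\nu\Phi-\tfrac12g_{\mu\nu}(\partial\Phi)^2.\nonumber
\end{align}

Consider a closed bumblebee field $B=b\,dS$. The constraint makes $S$ a Gaussian normal coordinate, $ds^2=dS^2+h_{ij}dx^idx^j$. Let a dot denote $\partial_S$, and let $K_{ij}=\dot h_{ij}/2$. The Maxwell term drops out, and the bumblebee equation becomes
\begin{equation}\label{vec}
R_{Si}=0,\qquad \lambda=\xi R_{SS}.
\end{equation}
Using $\nabla_\mu\nabla_\nu S=K_{\mu\nu}$ and $R_{SS}=-\dot K-K_{ij}K^{ij}$, the $\xi$ and $\lambda$ terms add $l\mathcal B^\mu{}_\nu$ to the Einstein tensor, with $\mathcal B^S{}_i=0$ and
\begin{align}
\mathcal B^S{}_S&=\tfrac12(K^2-K_{ij}K^{ij}),\\
\mathcal B^i{}_j&=-\dot K^i{}_j-KK^i{}_j+\delta^i_j\big[\dot K+\tfrac12(K^2+K_{kl}K^{kl})\big].\nonumber
\end{align}
These are the extrinsic curvature parts of $G^S{}_S$ and $G^i{}_j$. The $SS$ and $ij$ equations are therefore
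\begin{equation}\label{E}
E^\mu{}_\nu\equiv G^\mu{}_\nu[\tilde g]+\alpha H^\mu{}_\nu[g,\Phi]=0,
\end{equation}
where $\tilde g=dS^2/L+h_{ij}dx^idx^j$. For $\alpha=0$ this is the disformal map of Refs.~\cite{PS,Ovch}.

We take $\Phi=\Phi(r)$ and
\begin{align}\label{metric}
ds^2&=-N^2dT^2+\frac{dr^2}{f}+r^2\big[d\theta^2+\sin^2\!\theta\,(d\phi-\omega\,dT)^2\big],\nonumber\\
N^2&=LfW^2,\qquad dS=dr/\sqrt f,
\end{align}
where $f$, $W$ and $\omega$ depend on $r$. For $\omega=0$, the sectional curvatures of the $\theta\phi$ and $S\theta$ planes are
\begin{equation}
\psi=\frac{1-f}{r^2},\qquad k=-\frac{\ddot r}{r}=\psi+\frac{r\psi'}2 .
\end{equation}
The radial and angular eigenvalues of $A^\mu{}_\nu$ are $A_1=\ddot\Phi+\dot\Phi^2/2$ and $A_2=\dot r\dot\Phi/r-\dot\Phi^2/2$. It is useful to define
\begin{align}
\epsilon&=\sqrt f\,(1-r\Phi')-1,\nonumber\\
U&=\psi+2A_2=-\epsilon(2+\epsilon)/r^2,\\
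Z&=k+A_1+A_2=-\dot\epsilon/r.\nonumber
\end{align}
Then Eq.~\eqref{H} gives
\begin{align}
H^T{}_T&=4(\psi A_1+2kA_2+2A_1A_2+A_2^2)\nonumber\\
&=-(r^3\psi^2)'/r^2+U(4Z-U),
\end{align}
while $G^T{}_T[\tilde g]=-[r(1-Lf)]'/r^2$. Hence
\begin{align}\label{ETT}
E^T{}_T&=-2\mathcal M'/r^2+\alpha U(4Z-U),\\
2\mathcal M&\equiv r(1-Lf)+\alpha(1-f)^2/r.\nonumber
\end{align}
The static action is linear in $N$. Up to boundary terms it is therefore $\frac14\int dT\,dS\,(-2Nr^2E^T{}_T)$.

The term $U(4Z-U)$ is of second order in $\epsilon$, so $\epsilon=0$ solves the scalar equation. Varying $W$ and $f$ then gives $\mathcal M=M$ and $W=1$. This is the metric of Ref.~\cite{DCF},
\begin{align}\label{static}
f&=1-\frac{Lr^2}{2\alpha}(\Gamma-1),\qquad \Phi'=\frac{\sqrt f-1}{r\sqrt f},\\
\Gamma&\equiv1+\frac{2\alpha\psi}{L}=\sqrt{1+\frac{4\alpha(lr+2M)}{L^2r^3}}.\nonumber
\end{align}
Here $R_{SS}=-(r^2f')'/2r^2$ does not vanish identically when $\alpha\neq0$. The condition $V'=0$ on the bumblebee potential, adopted in Refs.~\cite{DCF,AGW}, would thus contradict Eq.~\eqref{vec}. This is why we use a multiplier, as was done for the cosmological constant in Ref.~\cite{MN}.

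We assume $0<\alpha<M^2$ and $l>-3/4$, and include $\alpha=0$ where stated. For $l<0$ the minimum of $\Gamma^2$ is $1-4\alpha|l|^3/(27L^2M^2)>0$, so $\Gamma$ is real and positive. The horizon is at $r_+=M+\sqrt{M^2-\alpha}$. Outside it $f>0$, and $f\to1/L$ at infinity. Differentiating $\mathcal M=M$ gives
\begin{equation}\label{fprime}
L\Gamma r^3f'=2\big[Mr-\alpha(1-f)^2\big].
\end{equation}
Thus $f'(r_+)>0$. For $l\geq0$ we have $f<1$, and so $f'>0$ for all $r\geq r_+$.

\subsection{Rotating black hole metric from the field equations}
We expand in $a$ at fixed $M$, with stationary axisymmetric fields that are invariant under $(T,\phi)\to(-T,-\phi)$. The first-order perturbation is the dipole $\omega$. By the reflection symmetries, $R_{Si}=0$ holds and only the $T\phi$ equation changes at this order.

Put $\sigma=K^T{}_\phi=r^2\sin^2\!\theta\,\dot\omega/2N^2$. Each slice of constant $S$ is a product $\mathbb R\times S^2$ in rotating coordinates, so
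\begin{align}
R^{TS}{}_{\phi S}&=-\dot\sigma-\sigma\big(\dot N/N+\dot r/r\big),\nonumber\\
R^{T\theta}{}_{\phi\theta}&=-\sigma\dot r/r,\qquad A^T{}_\phi=\sigma\dot\Phi .
\end{align}
The sum of the two curvature components is $G^T{}_\phi$, and $G^T{}_\phi[\tilde g]=LG^T{}_\phi$. Equation~\eqref{H} gives
\begin{equation}
H^T{}_\phi=-4\big(A_1R^{T\theta}{}_{\phi\theta}+A_2R^{TS}{}_{\phi S}+ZA^T{}_\phi\big).
\end{equation}
With the identity $\dot A_2=(A_1-A_2)\dot r/r-Z\dot\Phi$, these combine into a total derivative,
\begin{equation}\label{ETphi}
E^T{}_\phi=-\frac1{Nr^2}\,\partial_S\big[Nr^2\sigma\,(L-4\alpha A_2)\big].
\end{equation}
No field equation has been used so far. On the static solution $L-4\alpha A_2=L\Gamma$, so $r^4\Gamma\omega'$ is constant. Normalizing $\omega\to2aM/r^3$ at infinity, we obtain
\begin{equation}\label{omega}
\omega=a\varpi(r),\qquad \varpi(r)=6M\int_r^\infty\frac{dx}{x^4\,\Gamma(x)}.
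\end{equation}
\emph{Equations \eqref{metric}, \eqref{static} and \eqref{omega} solve all the field equations through first order in $a$.} The integral is in general elliptic. It reduces to $\varpi=\psi$ for $l=0$ and to $\varpi=2M/r^3$ for $\alpha=0$, in agreement with Refs.~\cite{CLSS,GM,DC}.

The KEGBB metric, with $\Delta=a^2+r^2f$ and time $t=\sqrt L\,T$, has $\omega=\sqrt L\,a\psi$ at first order. Since $L\psi+\alpha\psi^2=l/r^2+2M/r^3$,
\begin{equation}
Lr^4\Gamma\psi'=-2(lr+3M),
\end{equation}
which is constant only for $l=0$. Adjusting the other fields does not help. The $T\phi$ equation is odd under $T\to-T$ and under $\phi\to-\phi$ separately, and no stationary axisymmetric perturbation of $B_\mu$, $\Phi$ or $\lambda$ is odd under both. \emph{For $l\neq0$ the KEGBB metric therefore violates the field equations at first order in $a$.}

At second order, $\omega$ sources a monopole and a quadrupole, which decouple. The monopole fields have the form \eqref{metric}, with $B$ radial and hence closed. Pairing the field equations with a spherical variation removes all higher multipoles. The monopole equations thus follow from the action evaluated on the ansatz \eqref{metric}; the equation for the areal radius is implied by the Bianchi identity.

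The $\omega$-dependent part of this action is fixed by its variation \eqref{ETphi} and its Einstein limit:
\begin{equation}
\frac14\int dT\,dS\,\frac{r^4\dot\omega^2}{3N}\,(L\Gamma-2\alpha U),
\end{equation}
where $\Gamma=1+2\alpha\psi/L$ off shell. In the static part, $r^2U(4Z-U)=8\epsilon\dot\epsilon/r-4\epsilon^2/r^2+O(\epsilon^3)$, and we integrate the first term by parts. Now $\epsilon$ and $W-1$ are $O(a^2)$. Keeping every term whose variation is $O(a^2)$, we find $\mathcal I=\frac{\sqrt L}4\int dT\,dr\,\mathfrak L$ with
\begin{equation}\label{Lred}
\mathfrak L=4W\mathcal M'+\frac{r^4\Gamma\omega'^2}{3W}+\frac{8\alpha\,\Xi\,\epsilon^2}{r^2\sqrt f}+\frac{4\alpha r^2\omega'^2\epsilon}{3L},
\end{equation}
\begin{equation}\label{Xi}
\Xi(r)\equiv\tfrac12rf'+\sqrt f\,(1-\sqrt f).
\end{equation}

The scalar enters only through $\Phi'$, with $\partial\epsilon/\partial\Phi'=-r\sqrt f$. Its equation integrates to
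\begin{equation}\label{scalar}
\frac{16\alpha\,\Xi\,\epsilon}{r}+\frac{4\alpha r^3\sqrt f\,\omega'^2}{3L}=Q,
\end{equation}
with a constant $Q=O(a^2)$. Next we vary $W$ and $f$, using $\partial\mathcal M/\partial f=-rL\Gamma/2$, $\partial\Gamma/\partial f=-2\alpha/Lr^2$ and $\partial\epsilon/\partial f\simeq1/2f$. This gives
\begin{equation}
\mathcal M'=\frac{r^4\Gamma\omega'^2}{12},\qquad
W'=\frac{\alpha r\omega'^2}{3L^2\Gamma}-\frac{Q}{4L\Gamma r^2f^{3/2}}.
\end{equation}
If $Q\neq0$, then $W$ diverges as $(r-r_+)^{-1/2}$. A regular horizon requires $N^2/f$ to be bounded, so $Q=0$. We ask for horizon regularity of the metric only, since even the static $B_\mu$ is not smooth at the bifurcation surface \cite{GF}. With $\mathcal M(\infty)=M$ and $W(\infty)=1$, we obtain
\begin{align}
r(1-Lf)+\frac{\alpha(1-f)^2}{r}&=2M-a^2M\varpi(r),\label{f2}\\
W&=1-\frac{12\alpha a^2M^2}{L^2}\int_r^\infty\!\frac{dx}{x^7\Gamma^3},\label{W2}\\
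\Xi\,\epsilon&=-\frac{3a^2M^2\sqrt f}{Lr^4\Gamma^2},\label{eps2}
\end{align}
where $f$ and $\Gamma$ take their static values in terms of order $a^2$.

The last equation distinguishes the two signs of $l$. For $l\geq0$, Eqs.~\eqref{fprime} and \eqref{Xi} give $\Xi>0$ for all $r\geq r_+$. For $l<0$ we still have $\Xi(r_+)>0$, but $\Xi(\infty)=L^{-1/2}-L^{-1}<0$. Then $\Xi$ vanishes at some $r>r_+$, where the right side of Eq.~\eqref{eps2} is nonzero.

\emph{For $l\geq0$, Eqs.~\eqref{f2}--\eqref{eps2} are the unique regular monopole solution, up to a constant shift of $\Phi$. For $-3/4<l<0$, the static solution \eqref{static} has no regular slowly rotating extension with a stationary scalar at order $a^2$.} The second statement holds whatever the quadrupole sector does. It covers the value $l=-0.3$ used in Ref.~\cite{AGW}. A scalar linear in time, as in Ref.~\cite{CLSS}, lies outside our assumptions.

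As a check, the horizon radius obeys $r_h+\alpha/r_h=2M-a^2M\varpi(r_+)$. For $\alpha=0$ this gives $r_h=2M-a^2/4M$, the areal radius of the Kerr horizon to this order.

\section{Black hole shadow}
From now on $l\geq0$, unless $\alpha=0$. The Hamilton--Jacobi equation for light in the metric \eqref{metric} separates:
\begin{equation}\label{HJ}
fp_r^2=\frac{(\mathcal E-\omega\mathcal L_z)^2}{N^2}-\frac{\mathcal J^2}{r^2},\qquad
\mathcal J^2=p_\theta^2+\frac{\mathcal L_z^2}{\sin^2\theta}.
\end{equation}
Since $N\to1$, a static observer at large radius $r_o$ and inclination $\theta_o$ sees a ray at the angles $(X,Y)/r_o$, where
\begin{equation}
(X,Y)=\Big(-\frac{\mathcal L_z}{\mathcal E\sin\theta_o},\frac{p_\theta}{\mathcal E}\Big)\equiv\varrho\,(\cos\chi,\sin\chi).
\end{equation}
A ray is captured when $p_r$ has no zero. As $\mathcal J=\mathcal E\varrho$, the edge of the shadow is
\begin{equation}\label{edge}
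\frac1{\varrho(\chi)}=\max_r\Big[\frac Nr-\omega\sin\theta_o\cos\chi\Big].
\end{equation}

The normalization of time matters here. Reference~\cite{AGW} defines the energy with respect to $t=\sqrt L\,T$, for which $-g_{tt}\to1/L$, and then uses the celestial coordinates of an asymptotically flat metric. This multiplies the static shadow radius by $\sqrt L$. For $\alpha=0$ the true radius is $3\sqrt3M$ for every $l$, as is known \cite{AF}.

We first locate the static photon sphere. Let $w=1/r$ and $y=fw^2$. The equation $\mathcal M=M$ becomes
\begin{equation}\label{y}
Ly=w^2-2Mw^3+\alpha(w^2-y)^2,
\end{equation}
so that $L\Gamma\,dy/dw=2w(L\Gamma-l-3Mw)$. Thus $dy/dw$ has the sign of $-\Pi(w)$, where
\begin{align}\label{Pi}
\Pi&=(l+3Mw)^2-L^2-4\alpha w^2(l+2Mw),\\
d\Pi/dw&=2(l+3Mw)(3M-4\alpha w).\nonumber
\end{align}
We have $\Pi(0)<0$, and $\Pi(1/r_+)>0$ because $f'(r_+)>0$. For $w>0$, $\Pi$ first rises and then falls. It therefore has exactly one zero $1/r_p$ outside the horizon, and $d\Pi/dw>0$ there. Define
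\begin{gather}
m=M/r_p,\qquad\beta=\alpha/r_p^2,\qquad p=f(r_p),\nonumber\\
q=1-p,\qquad\nu=3m-4\beta>0,\qquad\Gamma_p=\Gamma(r_p).
\end{gather}
Equation~\eqref{y} and its derivative give
\begin{equation}\label{ps}
Lp=1-2m+\beta q^2,\qquad 3m=1+2\beta q .
\end{equation}
It follows that $1-3Lp=\beta q(1+3p)$, so $p\leq1/(3L)$. The static shadow radius and the curvature of the potential at its peak are
\begin{equation}\label{R0}
R_0=\frac{r_p}{\sqrt{Lp}},\qquad
\Lambda\equiv-\frac12\frac{d^2y}{dw^2}=\frac{\nu}{L\Gamma_p},
\end{equation}
with $L\Gamma_p=l+3m=L+2\beta q$.

We now expand Eq.~\eqref{edge}, using $(N/r)''=-R_0L\Lambda/r_p^4$ at the static peak. Let $\delta N$ be the $O(a^2)$ change of $N$, and evaluate all functions at $r_p$. Then
\begin{align}\label{edge2}
\frac{R_0}{\varrho}={}&1-R_0\omega\sin\theta_o\cos\chi\nonumber\\
&+\frac{r^4\omega'^2}{2L\Lambda}\sin^2\!\theta_o\cos^2\!\chi+\frac{\delta N}N .
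\end{align}
At first order the shadow is a circle of radius $R_0$, displaced by $R_0^2\omega\sin\theta_o$. At second order the area $A=\frac12\oint\varrho^2d\chi$ is given by
\begin{equation}\label{area}
\frac A{\pi R_0^2}=1+\frac{\sin^2\!\theta_o}2\Big(3R_0^2\omega^2-\frac{r^4\omega'^2}{L\Lambda}\Big)-\frac{2\delta N}N .
\end{equation}

It remains to account for the quadrupole, which we assume to exist as a smooth perturbation outside the horizon. The photon sphere is normally hyperbolic, so the rays that leave it depend differentiably on the metric \cite{HPS}. The $O(a^2)$ change in the solid angle of the shadow is thus linear in the quadrupole perturbation. For observers on a sphere $r=r_o$, this linear map commutes with rotations, because the background is spherical. It therefore sends an axisymmetric quadrupole to a multiple of $P_2(\cos\theta_o)$. This term vanishes on averaging over directions, and also at $\theta_o=54.7^\circ$. We may take $r_o\to\infty$ after averaging.

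In both cases $\sin^2\theta_o$ in Eq.~\eqref{area} is replaced by $2/3$. Equation~\eqref{f2} gives $\delta f=a^2M\varpi/(rL\Gamma)$, and $2\delta N/N=\delta f/f+2(W-1)$. \emph{Through second order in the spin, the mean shadow area is}
\begin{equation}\label{mean}
\bar A=\pi R_0^2\,(1-\mathcal Ca^2),
\end{equation}
\emph{where, with $\varpi_p=\varpi(r_p)$,}
\begin{align}\label{C}
\mathcal C={}&\frac{12M^2}{\nu\,\Gamma_pr_p^4}-R_0^2\varpi_p^2+\frac{MR_0^2\varpi_p}{\Gamma_pr_p^3}\nonumber\\
&-\frac{24\alpha M^2}{L^2}\int_{r_p}^\infty\frac{dx}{x^7\Gamma^3}.
\end{align}
For $\alpha=0$ this gives $\mathcal C=2/(27M^2)$, the Kerr value, for every $l$.

For $l=0$ the result is elementary. We have $\varpi=\psi$, $\Gamma_p=3m$ and $\int_r^\infty dx/(x^7\Gamma^3)=\psi^2/(24M^2\Gamma)$. Equation~\eqref{ps} gives $m=q/(1+3p)$ and $\alpha/M^2=(1-9p^2)/q^3$. Then
\begin{equation}\label{C0}
\mathcal C=\frac1{r_p^2}\Big(\frac{4m}\nu+\frac43-\frac2{3p}\Big).
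\end{equation}
To compare with the Newman--Janis metric \cite{KG,WL}, take polar coordinates about $X=-a\sin\theta_o$. Its radial potential gives the edge
\begin{equation}\label{NJedge}
\frac1\varrho=\max_r\frac{\sqrt{r^2f+a^2}-a\sin\theta_o\cos\chi}{r^2+a^2\cos^2\theta_o}.
\end{equation}
To order $a^2$ this is Eq.~\eqref{edge} with $\omega\to a/r^2$ and $2\delta N/N\to a^2(1/f-2\cos^2\theta_o)/r^2$. Averaging Eq.~\eqref{area}, we find $r_p^2\,\mathcal C_{NJ}=4m/\nu-2/3$, so
\begin{equation}
\mathcal C_{NJ}-\mathcal C=\frac{2(1-3p)}{3p\,r_p^2}>0\qquad(\alpha>0).
\end{equation}
The Newman--Janis metric thus overstates the shrinking of the shadow with spin even when Lorentz symmetry is unbroken (see Table~\ref{tab}).

\begin{table}[t]
\caption{The closed formulas at $l=0$, evaluated for four values of $p$. Here $\delta_0=R_0/(3\sqrt3M)-1$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
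$p$&$\alpha/M^2$&$\delta_0$&$M^2\mathcal C$&$M^2\mathcal C_{NJ}$\\\hline
$1/3$&0&0&0.074&0.074\\
0.32&0.249&$-0.019$&0.091&0.101\\
0.30&0.554&$-0.046$&0.128&0.158\\
0.28&0.789&$-0.071$&0.187&0.245
\end{tabular}
\end{ruledtabular}
\end{table}

For $\alpha=0$ and any $l>-1$ we can include the quadrupole explicitly. This tests the averaging argument and also gives the axial ratio. By Eq.~\eqref{E}, a solution is $g=g_{\rm Kerr}+l\,d\tilde S^2$, where $\tilde S$ has unit gradient in Kerr. With the usual Kerr functions $\Sigma$ and $\Delta$, the choice $\tilde S=\int_{r_+}^r\sqrt{\Sigma/\Delta}\,dr$ has this property up to $O(a^4)$. It gives
\begin{equation}
ds^2=ds^2_{\rm Kerr}+\frac{l\,\Sigma}\Delta dr^2-\frac{2la^2}M\sin\theta\cos\theta\,dr\,d\theta+O(a^4),
\end{equation}
which is smooth on the axis.

Set $\mathcal E=1$ and use Mino time $\tau$. Without the cross term the motion separates, and the critical values of
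$\mathcal K=p_\theta^2+(\mathcal L_z/\sin\theta-a\sin\theta)^2$ are those of Kerr. The cross term adds
\begin{equation}
\mathcal H_1=\frac{la^2}{LM}(1-2Mw)\sin\theta\cos\theta\,p_rp_\theta
\end{equation}
to the Hamiltonian. This vanishes on the unperturbed photon shell, so $\mathcal K$ is unchanged there at order $a^2$. However, $\mathcal K$ drifts on the way to the observer. With $z=\cos\theta$, the unperturbed equations give $(1-2Mw)p_r=-L\,dw/d\tau$ and $\{\mathcal K,\sin\theta\cos\theta\,p_\theta\}=d^2(z^2)/d\tau^2$. Hence
\begin{equation}\label{drift}
\frac{d\mathcal K}{d\tau}=-\frac{la^2}M\frac{dw}{d\tau}\frac{d^2(z^2)}{d\tau^2}.
\end{equation}
Let $\zeta$ be the orbital angle measured back from the observer, so that $d\zeta=-R_0d\tau$. The static critical ray is
\begin{align}
z&=\cos\theta_o\cos\zeta+\sin\theta_o\sin\chi\sin\zeta,\nonumber\\
3Mw&=1-\tfrac32\,{\rm sech}^2\big(\zeta_0+\zeta/(2\sqrt L)\big),
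\end{align}
with $e^{-2\zeta_0}=2-\sqrt3$. Define $I+iI_s=3M\int_0^\infty e^{2i\zeta}(dw/d\zeta)\,d\zeta$. Integrating Eq.~\eqref{drift} and using $\delta\varrho=\delta\mathcal K/2R_0$, we obtain
\begin{align}
\frac{\delta\varrho}{R_0}=-\frac{la^2}{3M^2}\big[&(\cos^2\!\theta_o-\sin^2\!\theta_o\sin^2\!\chi)\,I\nonumber\\
&+\sin2\theta_o\sin\chi\,I_s\big].
\end{align}
The $I_s$ term is a translation. Expanding the ${\rm sech}^2$ in exponentials gives
\begin{equation}
I=6\sum_{n\geq1}\frac{(-1)^{n-1}n^3(2-\sqrt3)^n}{n^2+4L},
\end{equation}
so $I\simeq0.058$ for small $l$. Adding the Kerr terms from Eq.~\eqref{NJedge}, we find the area and the axial ratio $\mathcal D_A=\Delta Y/\Delta X$ through order $a^2$:
\begin{align}
\frac A{27\pi M^2}&=1-\frac{a^2}{M^2}\Big[\frac{1+\cos^2\!\theta_o}{18}+\frac{2lI}3P_2(\cos\theta_o)\Big],\nonumber\\
\mathcal D_A&=1+\frac{a^2\sin^2\!\theta_o}{18M^2}\,(1+6lI).\label{DA}
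\end{align}
The $l$-dependence of the area is a pure $P_2$ term, and the average agrees with Eq.~\eqref{mean}.

\section{Testing the EGB-bumblebee black holes with EHT results}
The EHT bounds the Schwarzschild deviation $\delta=\sqrt{A/\pi}/(3\sqrt3M)-1$. The $1\sigma$ values used in Ref.~\cite{AGW} are $-0.01\pm0.17$ for M87*, and $-0.08\pm0.09$ (VLTI) or $-0.04^{+0.09}_{-0.10}$ (Keck) for Sgr A* \cite{M87,SgrA}. Their common range is $-0.14\leq\delta\leq0.01$. The mass is the Keplerian one, because $N^2=1-2M/r+O(r^{-2})$. By Eq.~\eqref{mean}, the allowed parameters satisfy
\begin{equation}\label{bound}
0.86\leq\frac{R_0}{3\sqrt3M}\Big(1-\frac{\mathcal Ca^2}2\Big)\leq1.01
\end{equation}
through order $a^2$, for every $l\geq0$. This applies to the mean over inclinations, or to $\theta_o=54.7^\circ$. At other inclinations there is an extra term proportional to $a^2P_2(\cos\theta_o)$. For the inclination of $50^\circ$ considered for Sgr A* in Ref.~\cite{AGW}, $P_2$ is only $0.12$.

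The static part of this bound can be described completely. Since $R_0^{-2}$ is the maximum of $Ly$, Eq.~\eqref{y} gives, at fixed $M$,
\begin{equation}\label{mono}
\Gamma_p\,d(R_0^{-2})=\frac q{r_p^4}\Big(q\,d\alpha+\frac{2\alpha p}L\,dl\Big).
\end{equation}
So $R_0$ decreases strictly with $\alpha$, and also with $l$ when $\alpha>0$. In particular $R_0\leq3\sqrt3M$, whereas the KEGBB shadow is enlarged by a positive $l$. Solving Eq.~\eqref{ps} with $F\equiv Lp=M^2/(R_0m)^2$, the curves of constant $R_0$ are
\begin{equation}\label{curve}
\frac\alpha{M^2}=\frac{(3m-1)^2}{4m^2(2m-1+F)},\qquad L=\frac{F(3m-1)}{1-m-2F},
\end{equation}
parametrized by $m$. Setting $R_0=0.86\times3\sqrt3M$ gives the boundary of the static exclusion region.

Two large regions lie inside the allowed range. First, for $l=0.4$ and $\alpha\to M^2$, the equation $\Pi=0$ reduces to $9r_p^2-3Mr_p-40M^2=0$. This gives $r_p=2.281M$, $R_0=4.541M$ and $\delta_0=-0.126$. By monotonicity, every static black hole with $0\leq l\leq0.4$ and $0\leq\alpha<M^2$ is allowed.

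Second, Eq.~\eqref{y} implies $Ly\leq w^2-2Mw^3+\alpha w^4$ outside the horizon. Thus $R_0$ is at least the shadow radius of a Reissner--Nordstr\"om black hole with squared charge $\alpha$. For $\alpha=2M^2/3$ that radius is $4.51M$, corresponding to $\delta_0=-0.13$. The whole strip
\begin{equation}\label{strip}
0\leq\alpha\leq\tfrac23M^2,\qquad l\geq0
\end{equation}
is therefore allowed.

By contrast, the KEGBB limit for M87* at $l=0.4$ is about $\alpha<0.2M^2$ in our normalization \cite{AGW}. It is not a limit on the theory. The factor $\sqrt L$ alone gives $\delta=0.18$ for $l=0.4$ and $\delta=-0.16$ for $l=-0.3$ at $\alpha=a=0$, where the true value is zero.

\section{Black hole parameter estimation with photon ring observables}
The method of Refs.~\cite{AG,AGW} intersects contours of the shadow diameter and the axial ratio, and returns two parameters once $l$ is prescribed. To determine $l$ as well, we use the demagnification exponent $\gamma$ and the rotation angle $\Theta$ between successive photon subrings \cite{Johnson,GLup}. The usefulness of lensing observables beyond the shadow size in bumblebee gravity was also noted in Ref.~\cite{AF}. We take the mass-to-distance ratio as known.

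Consider rays with $\mathcal L_z=0$. They form the whole ring for a polar observer, and its points on the line $X=0$ otherwise. By Eq.~\eqref{HJ} their radial motion has no correction of order $a$. Their critical impact parameter is $R_0$, and
\begin{equation}
(dw/d\zeta)^2=1/(L\varrho^2)-y(w).
\end{equation}
A deviation from the photon sphere thus grows as $e^{\sqrt\Lambda\,\zeta}$. Half an orbit takes the time $\pi R_0$, during which the orbital plane is dragged at the rate $\omega(r_p)$. Up to $O(a^2)$, the observables are
\begin{equation}\label{obs}
d_{sh}=\frac{2R_0}{r_o},\qquad\gamma=\pi\sqrt\Lambda,\qquad\Theta=\pi+\pi aR_0\varpi_p .
\end{equation}

We now prove that the contours of $R_0$ and $\gamma$ meet at most once in the strip \eqref{strip}. If $R_0=3\sqrt3M$, then $\alpha=0$, and $\gamma=\pi/\sqrt L$ fixes $l$. Otherwise Eq.~\eqref{mono} shows that the contour of $R_0$ is a graph over $l$, with
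\begin{equation}
d\ln\alpha=-(2p/q)\,d\ln L .
\end{equation}
It remains in the strip as $l$ increases, so it suffices to show that $\Lambda$ is strictly monotonic along it.

On the contour $Lpm^2$ is constant, and $\beta=\alpha m^2/M^2$. Differentiating $3m=1+2\beta q$ then yields
\begin{equation}
\frac{d\ln m}{d\ln L}=-\frac{2\beta p}\nu,\qquad
\frac{d\ln\beta}{d\ln L}=-2p\Big(\frac1q+\frac{2\beta}\nu\Big).
\end{equation}
With $\Lambda=\nu/D$ and $D\equiv l+3m=L+2\beta q$, we find
\begin{equation}\label{dLam}
\frac DL\frac{d\ln\Lambda}{d\ln L}=\frac{\beta p}{\nu L}\Big[\frac{8D}q+6m-(6m-16\beta)\frac D\nu\Big]-1 .
\end{equation}
In the strip $p\leq1/3$ and $q\geq2/3$. Also $0\leq3m-1\leq4m^2/3$ and $m<1$, so $m\leq(9-\sqrt{33})/8$ and $\beta\leq2m^2/3<1/9$. Since $\nu=1-2\beta(2-q)$, it follows that
\begin{equation}
19/27<\nu\leq1\leq D,\qquad16\beta<6m .
\end{equation}
The last two terms in the bracket of Eq.~\eqref{dLam} therefore sum to at most $16\beta$. Moreover $p/L\leq1/3$ and $pD/(qL)=p/q+2\beta p/L\leq1/2+2\beta/3$. The right side of Eq.~\eqref{dLam} is thus at most
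\begin{equation}
\frac\beta\nu\Big(4+\frac{32\beta}3\Big)-1<\frac3{19}\cdot\frac{140}{27}-1<0 .
\end{equation}
Hence $\gamma$ decreases strictly along every contour of $R_0$, and $(R_0,\gamma)$ fixes $(\alpha,l)$. Since $\varpi_p>0$, the angle $\Theta$ then fixes the spin.

\emph{At leading order in the spin, $(d_{sh},\gamma,\Theta)$ determines $(\alpha,l,a)$ uniquely for all $l\geq0$ and $0\leq\alpha\leq2M^2/3$.} The inversion is explicit. Inserting Eq.~\eqref{curve} into $\gamma^2=\pi^2\nu/(l+3m)$ gives one algebraic equation for $m$. Its root in the strip gives $\alpha$ and $l$, and then
\begin{equation}
a=\frac{\Theta-\pi}{\pi R_0\varpi_p}.
\end{equation}
The present EHT images do not resolve the subrings, so we quote no estimates for M87* or Sgr A*.

\section*{Conclusion}
We have replaced the Newman--Janis model of a rotating EGB-bumblebee black hole by a solution of the field equations, exact in both couplings. It is complete at first order in the spin, where the KEGBB metric already fails for $l\neq0$. At second order we solved the monopole sector. For $\alpha>0$ and a stationary scalar it is regular when $l\geq0$, and it has no regular solution when $-3/4<l<0$.

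This sector determines the mean shadow area, Eqs.~\eqref{mean} and \eqref{C}. The result corrects the Newman--Janis prediction in pure 4D EGB gravity as well. The EHT size constraint becomes the single inequality \eqref{bound}, which allows a much larger range of $\alpha$ than the KEGBB analysis suggested. The shadow size alone cannot separate $\alpha$ from $l$. Two photon ring observables remove this degeneracy and give the spin, with uniqueness proved throughout the strip \eqref{strip}.

Our results are perturbative in the spin and should not be applied near extremality. For $\alpha\neq0$, the mean area formula presupposes a smooth quadrupole sector but does not depend on its form. Constructing that sector would extend the axial ratio \eqref{DA} to nonzero $\alpha$. We have not studied stability, which is a known concern for the static scalar--tensor black hole at $l=0$ \cite{Tsu}. It also remains open whether a time-dependent scalar removes the obstruction at negative $l$.

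\end{document}
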